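\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\Ha}{\mathrm{H}}
\newcommand{\Be}{\mathrm{B}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\strip}[1]{\mathrm{St}_{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert #1\Bigr\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Square function estimates and finite cotype]
{Square function estimates and finite cotype:\\ an elementary proof}
\author{Claude}
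\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A60; Secondary 46B09, 47B10}

\begin{abstract}
In this note we give a short proof of a theorem due to Haak and Haase and,
independently, to Le~Merdy: on a Banach space of finite cotype, a bounded
scalar $\Ha^\infty$-calculus on a strip yields a bounded vectorial
$\Ha^\infty$-calculus on each wider strip. The proof starts from the
definition of cotype and from Cauchy's formula. Its core is a
\emph{truncation} argument for sums with dependent random coefficients, which
takes the place of the theorems on absolutely summing operators and on random
sums behind the earlier proofs. Neither duality, nor frames, nor the
multiplicativity of the calculus is used.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

A model for all square function estimates is the Littlewood--Paley inequality
\[
 \Bignorm{\Bigl(\int_0^\infty \abs{\psi(tA)f}^2\,\tfrac{\ud t}{t}
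 \Bigr)^{1/2}}_{\mathrm{L}_p}\lesssim\norm{f}_{\mathrm{L}_p}
 \qquad(1<p<\infty),
\]
in which $A=\sqrt{-\Delta}$ and $\psi(z)=z\ue^{-z}$. McIntosh \cite{McI} and
Cowling, Doust, McIntosh and Yagi \cite{CDMY} tied such inequalities to the
$\Ha^\infty$-calculus of $A$. Kalton and Weis \cite{KW} carried them over to
general Banach spaces by means of $\gamma$-radonifying operators. Haak and
Haase \cite{HH} then treated a square function as the value of the calculus
at a Hilbert space valued function.

In this setting one theorem produces all upper estimates at once. Let $\Phi$
be a bounded $\Ha^\infty$-calculus on a strip, acting on a space $X$ of finite
cotype. Then
\begin{equation}\label{eq.intro}
 \Bigl(\Exp\,\Bignorm{{\sum}_k\gamma_k\Phi(u_k)x}^2\Bigr)^{1/2}
 \lesssim\sup_z\Bigl({\sum}_k\abs{u_k(z)}^2\Bigr)^{1/2}\,\norm{x}
 \qquad(x\in X),
\end{equation}
where the $\gamma_k$ are independent Gaussians, the $u_k$ are holomorphic on
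a fixed wider strip, and $z$ runs through that strip. This is
\cite[Theorem~6.1]{HH}, restated in full as Theorem~\ref{t.main} below.

We know of two proofs. Le~Merdy \cite[Theorem~6.3]{LeM} works on sectors and
with Rademacher sums. He combines the Franks--McIntosh decomposition \cite{FM}
with an inequality of Kaiser and Weis \cite{KaiW} for spaces of finite cotype.
Haak and Haase split a Cauchy--Gau\ss{} kernel into two factors. They bound
the square function of one factor and the dual square function of the other by
means of a Gabor frame, and reassemble the two by trace duality. On the way
they invoke the Maurey--Pisier comparison of Gaussian and Rademacher sums
\cite{MP}, Maurey's theorem on operators defined on $\mathrm{C}(K)$-spaces
\cite[Theorem~11.14]{DJT}, a theorem of Linde and Pietsch \cite{LP}, and the
theorem of Hoffmann-J\o rgensen and Kwapie\'n \cite[Theorem~4.3]{Nee}. For
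particular square functions of Ritt operators Haak \cite{Haak} has given a
shorter argument, which again relies on the first and the last of these
results.

\smallskip

The proof in the present note uses none of these tools. It has \emph{two
steps}. The first is to leave the Cauchy--Gau\ss{} kernel in one piece. It then
maps \emph{all} bounded measurable functions on two lines to bounded
holomorphic functions (Lemma~\ref{l.cauchy}), so that one is free to cut
functions off. The second is to cut off the random function
$\sum_k\gamma_ku_k$ at a fixed height. The lower part is bounded. The upper
part is so rarely non-zero that a signed sum of many independent copies of it
is no larger, in the sense of exponential moments, than twice the original.
By cotype, a single copy then accounts for at most half of the best constant,
and can be absorbed (Lemma~\ref{l.trunc}).

The integral formula is that of \cite[Section~6.1]{HH}. Apart from the value
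of the constant, the statements of Section~\ref{s.gamma} are known
consequences of the theorems listed above, cf.\ \cite[Section~2.4]{HH}; what
is offered here is the direct argument. Two classical ideas enter it.
Truncating and then absorbing a best constant is the pattern of a well-known
proof of Grothendieck's inequality \cite[Chapter~1]{DJT}. Playing cotype
against many copies of a variable with small support is familiar from the
Maurey--Pisier comparison, see \cite[Section~9.2]{LT}. We have not seen them
combined as in Lemma~\ref{l.trunc}.

\bigskip\noindent
\emph{Notation and Terminology}\\
Throughout, $X$ is a complex Banach space and $H$ is a complex Hilbert space
with dual $H'$. For $\omega>0$ we put
$\strip{\omega}:=\{z\in\C : \abs{\im z}<\omega\}$. The spaces
$\Ha^\infty(\strip{\omega})$ and $\Ha^\infty(\strip{\omega};H')$ of bounded
holomorphic functions carry the supremum norm $\norm{\cdot}_\infty$. So does
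the space $\Be(\Omega)$ of bounded measurable scalar functions on a measurable
space $\Omega$. If $v$ is an $H'$-valued function and $h\in H$, then
$h\diamond v$ is the scalar function $\langle h,v(\cdot)\rangle$.

All random vectors below take values in finite-dimensional spaces, and
$\norm{Y}_2:=(\Exp\norm{Y}^2)^{1/2}$. We write $r_1,r_2,\dots$ for independent
uniform random signs, independent of all other variables present, and
$\gamma_1,\gamma_2,\dots$ for independent complex Gaussians. As in \cite{HH},
the real and imaginary parts of $\gamma_k$ are independent with mean $0$ and
variance $1$.

\section{$\gamma$-Radonifying operators and finite cotype}\label{s.gamma}

This section contains the probabilistic part of the proof. No holomorphic
functions occur in it.

\subsection{Definitions}

For a subspace $E\subseteq H$ with a finite orthonormal basis $e_1,\dots,e_n$
let $g_E:=\sum_k\gamma_ke_k$. By rotation invariance the law of $g_E$ depends
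only on $E$. An operator $T\in\Lin(H;X)$ is \emph{$\gamma$-summing} if
\[
 \norm{T}_\gamma:=\sup_{\dim E<\infty}\norm{Tg_E}_2<\infty .
\]
It is \emph{$\gamma$-radonifying}, written $T\in\gamma(H;X)$, if in addition
it is a $\norm{\cdot}_\gamma$-limit of finite rank operators. If $E\perp F$
and $g_E,g_F$ are independent, then $g_E+g_F$ and $g_E-g_F$ both have the law
of $g_{E\oplus F}$. Averaging the two shows that $\norm{Tg_E}_2$ increases
with $E$.

\emph{From now on $X$ has cotype $q\in[2,\infty)$ with constant $c\ge1$}, that
is,
\[
 \Bigl({\sum}_{j=1}^n\norm{x_j}^q\Bigr)^{1/q}
 \le c\,\Bignorm{{\sum}_{j=1}^nr_jx_j}_2
 \qquad(n\ge1,\ x_1,\dots,x_n\in X).
\]
By H\"older's inequality,
$\frac1n\sum_j\norm{x_j}^2\le c^2n^{-2/q}\norm{\sum_jr_jx_j}_2^2$. Inserting
random vectors $Y_1,\dots,Y_n$ and taking expectations, we get
\begin{equation}\label{eq.cotype}
 \min_{j\le n}\,\norm{Y_j}_2\le c\,n^{-1/q}\,\Bignorm{{\sum}_{j=1}^nr_jY_j}_2 .
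\end{equation}
Cotype will be used only through \eqref{eq.cotype}. We fix the constants
\begin{equation}\label{eq.K}
 N:=\lceil(4c)^q\rceil\qquad\text{and}\qquad K:=4\log(6N).
\end{equation}

\subsection{The truncation argument}

The next lemma is the heart of the matter. Note that the coefficients may
depend on one another in any way.

\begin{lemma}[Truncation]\label{l.trunc}
Let $S:\ell_\infty^d\to X$ be linear with $\norm{S}\le1$, and let
$\xi=(\xi_1,\dots,\xi_d)$ be a random vector in $\C^d$ such that
\begin{equation}\label{eq.adm}
 \Exp\,\ue^{\abs{\xi_t}}\le6\qquad(t=1,\dots,d).
\end{equation}
Then $\norm{S\xi}_2\le K$.
\end{lemma}

\begin{proof}
Let $M$ be the supremum of $\norm{S\xi}_2$ over all laws of random vectors
satisfying \eqref{eq.adm}. It is finite, since
$\norm{S\xi}_2\le\sum_t\norm{\xi_t}_2\le d\sqrt{12}$.

Let $\xi$ satisfy \eqref{eq.adm}. Put $\lambda:=2\log(6N)$ and
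$\eta_t:=\xi_t\car_{\{\abs{\xi_t}>\lambda\}}$. Then
$\norm{S(\xi-\eta)}\le\lambda$, and
\[
 \Exp\,\ue^{\abs{\eta_t}/2}\le1+\ue^{-\lambda/2}\,\Exp\,\ue^{\abs{\xi_t}}
 \le1+\tfrac1N .
\]
Take independent copies $\eta^{1},\dots,\eta^{N}$ of the vector $\eta$ and
set $\zeta:=\frac12\sum_{j=1}^Nr_j\eta^{j}$. Then
\[
 \Exp\,\ue^{\abs{\zeta_t}}\le{\prod}_{j=1}^N\Exp\,\ue^{\abs{\eta^j_t}/2}
 \le\bigl(1+\tfrac1N\bigr)^N\le6 ,
\]
so $\zeta$ satisfies \eqref{eq.adm} as well. Hence \eqref{eq.cotype}, applied
to $Y_j:=S\eta^j$, gives
\[
 \norm{S\eta}_2\le2cN^{-1/q}\,\norm{S\zeta}_2\le\tfrac12M .
\]
Thus $\norm{S\xi}_2\le\lambda+\frac12M$. Taking the supremum over $\xi$ we
find $M\le2\lambda=K$.
\end{proof}

\subsection{Operators defined on bounded functions}

To pass from bounded Gaussian sums to $\gamma$-radonifying operators we need
an easy special case of the Hoffmann-J\o rgensen--Kwapie\'n theorem.

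\begin{lemma}\label{l.radon}
Every $\gamma$-summing operator $T:H\to X$ is $\gamma$-radonifying.
\end{lemma}

\begin{proof}
Otherwise there is $\delta>0$ with $\norm{T-R}_\gamma>\delta$ for all finite
rank operators $R$. Let $E\subseteq H$ be finite-dimensional and let $Q$ be
the orthogonal projection onto $E^\perp$. Since $T-TQ$ has finite rank,
$\norm{TQg_G}_2>\delta$ for some finite-dimensional $G$. Enlarging $G$, we may
assume that $G=E\oplus F$ with $F\perp E$, and then $\norm{Tg_F}_2>\delta$.

By induction we obtain pairwise orthogonal $F_1,F_2,\dots$ with
$\norm{Tg_{F_j}}_2>\delta$. Take the $g_{F_j}$ independent. Then
$\sum_{j\le n}r_jg_{F_j}$ has the law of $g_{F_1\oplus\dots\oplus F_n}$, and
\eqref{eq.cotype} yields $\delta\le c\,n^{-1/q}\norm{T}_\gamma$ for every $n$.
This is impossible.
\end{proof}

\begin{thm}\label{t.bounded}
Let $S:\Be(\Omega)\to X$ be a bounded operator, and let $v:\Omega\to H'$ be a
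bounded function such that $h\diamond v$ is measurable for each $h\in H$. Then
$Th:=S(h\diamond v)$ defines an operator $T\in\gamma(H;X)$, and
\[
 \norm{T}_\gamma\le K\,\norm{S}\,\norm{v}_\infty .
\]
\end{thm}

\begin{proof}
We may assume that $\norm{S}\le1$ and $\norm{v}_\infty\le1$. If
$e_1,\dots,e_n\in H$ are orthonormal, then by Bessel's inequality the
measurable function $(e_k\diamond v)_{k\le n}$ takes its values in the closed
unit ball $D$ of $\ell_2^n$. In view of Lemma~\ref{l.radon} it therefore
suffices to show that
\begin{equation}\label{eq.goal}
 \Bignorm{{\sum}_{k=1}^n\gamma_k\,Sf_k}_2\le K
 \qquad\text{for all measurable } f=(f_k)_{k\le n}:\Omega\to D .
\end{equation}
The left-hand side is continuous under uniform convergence of $f$, and $D$ is
compact. So we may assume that $f=\sum_{t=1}^d\car_{A_t}a_t$ for a measurable
partition $A_1,\dots,A_d$ of $\Omega$ and vectors $a_t=(a_{tk})_k\in D$. Then
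\[
 {\sum}_k\gamma_k\,Sf_k=S\Bigl({\sum}_t\xi_t\car_{A_t}\Bigr),
 \qquad\text{where}\quad\xi_t:={\sum}_ka_{tk}\gamma_k .
\]
Each $\xi_t$ has the law of $\sigma\gamma_1$ for some $0\le\sigma\le1$. Since
$s\le1+s^2/4$,
\[
 \Exp\,\ue^{\abs{\xi_t}}\le\ue\cdot\Exp\,\ue^{\abs{\gamma_1}^2/4}=2\ue<6 .
\]
Now \eqref{eq.goal} is Lemma~\ref{l.trunc} for the contraction
$b\mapsto S(\sum_tb_t\car_{A_t})$ on $\ell_\infty^d$.
\end{proof}

\section{The vectorial $\Ha^\infty$-calculus}\label{s.calc}

In this section we bring the functional calculus into the form required by
Theorem~\ref{t.bounded}. Let $0<\alpha<\beta$, and let $\Gamma$ be the
positively oriented boundary of $\strip{\omega}$, where
$\omega:=(\alpha+\beta)/2$.

\subsection{Cauchy--Gau\ss{} representation}

For $m\in\Be(\Gamma)$ define
\[
 (Jm)(z):=\frac1{2\pi\ui}\int_\Gamma m(w)\,
 \frac{\ue^{-(w-z)^2/\beta^2}}{w-z}\,\ud w\qquad(z\in\strip{\alpha}).
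\]

\begin{lemma}\label{l.cauchy}
The operator $J:\Be(\Gamma)\to\Ha^\infty(\strip{\alpha})$ is bounded, with
$\norm{J}\le62\,\beta/(\beta-\alpha)$. Moreover,
$J(f|_\Gamma)=f|_{\strip{\alpha}}$ for every $f\in\Ha^\infty(\strip{\beta})$.
\end{lemma}

\begin{proof}
For $w\in\Gamma$ and $z\in\strip{\alpha}$ we have
$(\beta-\alpha)/2\le\abs{\im(w-z)}\le2\beta$, so the modulus of the kernel is
at most
\[
 \frac{2\ue^4}{\beta-\alpha}\;\ue^{-(\re w-\re z)^2/\beta^2}.
\]
Hence the integral converges locally uniformly in $z$, and $Jm$ is
holomorphic. Integration over the two lines gives the norm bound, as
$2\ue^4/\sqrt\pi<62$. For the last claim apply Cauchy's formula to
$w\mapsto f(w)\ue^{-(w-z)^2/\beta^2}$ on the rectangle with corners
$\pm R\pm\ui\omega$. The Gaussian factor makes the integrals over the vertical
sides tend to $0$ as $R\to\infty$.
\end{proof}

\subsection{Boundedness of the vectorial calculus}

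Let $\Phi:\Ha^\infty(\strip{\alpha})\to\Lin(X)$ be a bounded
$\Ha^\infty$-calculus. Following \cite{HH}, the \emph{square function}
associated with $u\in\Ha^\infty(\strip{\beta};H')$ is given by
\[
 [\Phi_\gamma(u)x]\,h:=\Phi\bigl((h\diamond u)|_{\strip{\alpha}}\bigr)x
 \qquad(h\in H),
\]
and its domain consists of those $x\in X$ for which this operator $H\to X$ is
$\gamma$-radonifying.

\begin{thm}[Haak--Haase, Le~Merdy]\label{t.main}
Let $X$ have finite cotype, let $0<\alpha<\beta$, and let
$\Phi:\Ha^\infty(\strip{\alpha})\to\Lin(X)$ be a bounded
$\Ha^\infty$-calculus. For every Hilbert space $H$ and every
$u\in\Ha^\infty(\strip{\beta};H')$ the square function $\Phi_\gamma(u)$ is a
bounded operator $X\to\gamma(H;X)$. With $K$ as in \eqref{eq.K},
\[
 \norm{\Phi_\gamma(u)x}_\gamma\le
 \frac{62\,K\beta}{\beta-\alpha}\,\norm{\Phi}\,\norm{u}_\infty\,\norm{x}
 \qquad(x\in X).
\]
\end{thm}

\begin{proof}
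Fix $x\in X$ and define $S:\Be(\Gamma)\to X$ by $Sm:=\Phi(Jm)x$. By
Lemma~\ref{l.cauchy},
\[
 \norm{S}\le\frac{62\,\beta}{\beta-\alpha}\,\norm{\Phi}\,\norm{x}
 \qquad\text{and}\qquad
 \Phi\bigl((h\diamond u)|_{\strip{\alpha}}\bigr)x=S(h\diamond u|_\Gamma)
 \quad(h\in H).
\]
Apply Theorem~\ref{t.bounded} with $v:=u|_\Gamma$.
\end{proof}

Taking $H=\ell_2^n$ gives \eqref{eq.intro}. Taking for $\Phi$ the calculus of
a strip type operator gives the operator form of the theorem. The version for
sectors follows with the same constant, since for $\omega\le\pi$ the
exponential function maps $\strip{\omega}$ biholomorphically onto the sector
of angle $\omega$.

\begin{rem}
Only the linearity and the boundedness of $\Phi$ were used. The same proof
therefore applies to any bounded linear map
$\Phi:\Ha^\infty(\strip{\alpha})\to\Lin(Z;X)$, where $Z$ is an arbitrary Banach
space. The bound is linear in $\norm{\Phi}$, whereas the argument of
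\cite{HH} multiplies two square function estimates and leads to
$\norm{\Phi}^2$. It depends on $X$ only through
$K\le4\log12+4q\log(4c)$.
\end{rem}

\end{document}
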